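\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem*{cor*}{Corollary}

\def\bF{{\mathbb F}}
\def\bH{{\mathbb H}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\dist{{\mathrm{dist}}}

\begin{document}

\title{Loop space homology and spherical tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tripod of a curve consists of three normals which pass through one point at angles of $120^\circ$.
We prove that every closed regular curve on the round sphere has a tripod, and that a Jordan curve has one made of inward normals.
This was known for convex curves close to a circle.
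More generally, any three closed submanifolds of a sphere or a hyperbolic space have a common tripod.
\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the Tripod Problem on the sphere:
\begin{center}
{\em Does every closed curve on the round sphere have a tripod?}
\end{center}

\noindent
A {\em tripod} of a curve is a triple of geodesics normal to it which pass through a common point at angles of $120^\circ$.
Tabachnikov introduced tripods in 1995 as a variation on the four-vertex theorem.
He proved that a smooth convex plane curve has at least two, and he conjectured that convexity is not needed for one to exist \cite{tabachnikov}.
Kao and Wang treated locally convex plane curves \cite{kaowang}.
Chen and Lourie proved the conjecture in the plane, with normals regarded as unoriented lines, and they took up the problem in the other two classical geometries.

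\begin{thm}[\cite{chenlourie}]
\label{thm:cl}
Every closed regular $C^2$ curve in the Euclidean plane has a tripod.
On the sphere and in the hyperbolic plane, so does every convex curve sufficiently close to a given circle other than a great circle.
\end{thm}

\noindent
As far as we know, this is the best published result on the sphere and in the hyperbolic plane.
We remove all hypotheses on the shape of the curve.
The main obstacle, on the sphere, is {\em collapse}.

\subsection{Collapse and symplectic geometry.}
Join a point to the curve by three paths, which we call legs.
If the total length is stationary and no leg is constant, then the legs extend to a tripod.
It is natural to look for such a critical point by a min-max argument.
However, a leg may shrink to a point in the process, and then nothing forces the other two to meet at $120^\circ$.
In the plane, one avoids this by maximizing the size of a circumscribed equilateral triangle \cite{chenlourie}.
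A spherical curve which meets every great circle has no circumscribed triangle.

The problem also has a symplectic reading.
The oriented great circles form a symplectic sphere $S^2$.
The normals of a curve form an immersed Lagrangian in it.
The triples of great circles which meet at $120^\circ$ form a Lagrangian copy of $SO(3)$ in $(S^2)^3$.
Tripods are therefore intersection points of two Lagrangians, and the total length of the legs plays the role of the action.
The intersection number vanishes, so one is led to ask at which action a given homology class can be represented, that is, for its spectral invariant.
The Floer homology of this copy of $SO(3)$ was studied by Smith \cite{smith}.
The use of spectral invariants to force two different sets to meet is the theme of Entov and Polterovich's paper \cite{ep}.
We work instead with a finite-dimensional model, which accommodates immersed curves and all dimensions, and which needs only classical Morse theory.

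\subsection{Tripods.}
Let $M$ denote the unit sphere $S^n$ or the hyperbolic space $\bH^n$, where $n \ge 2$.
Unless they are legs, geodesics are defined on all of $\bR$ and have unit speed.

\begin{defin}[Targets and normals]
\label{def:target}
A {\em target} $N$ in $M$ is an object of one of the following two kinds.
\begin{enumerate}
\item
A non-empty closed manifold $N$ of dimension less than $n$, with a $C^1$ immersion $f \colon N \to M$.
A geodesic $c$ is a {\em normal} of $N$ if $c(t) = f(x)$ and $c'(t) \perp df(T_xN)$ for some $t$ and $x$.
\item
A compact domain $N \subset M$ with non-empty $C^1$ boundary.
A geodesic $c$ is a {\em normal} of $N$ if, for some $t$, the point $c(t)$ lies on $\partial N$ and $c'(t)$ is the inward unit normal vector there.
\end{enumerate}
\end{defin}

\begin{defin}[Tripod]
A {\em tripod} of three targets $N_1,N_2,N_3$ consists of a normal $c_i$ of each $N_i$ such that
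\[
c_1(0) = c_2(0) = c_3(0) \quad \text{and} \quad c_1'(0) + c_2'(0) + c_3'(0) = 0.
\]
\end{defin}

\noindent
Three unit vectors sum to zero exactly when they make pairwise angles of $120^\circ$.
The targets may cross or coincide.
Our main result is the following.

\begin{letteredthm}
\label{thm:sphere}
Any three targets in $S^n$ have a tripod.
\end{letteredthm}

\begin{cor*}
Every closed regular $C^1$ curve on $S^2$ has a tripod.
If the curve is simple, then it has a tripod whose three normals all cross it into a prescribed side. \qed
\end{cor*}

\noindent
The second assertion has a simple restatement.
Along a great circle $c$ in $S^2 \subset \bR^3$, the vector $c' \times c$ is constant.
If $c$ crosses a unit speed curve $\gamma$ at $\gamma(s)$ in the direction $\gamma \times \gamma'$, then this vector equals $\gamma'(s)$.
Hence every regular spherical Jordan curve, parametrized by arclength, has three velocity vectors which sum to zero.

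The hyperbolic case is much easier, because the planar argument adapts to it.

\begin{letteredthm}
\label{thm:hyperbolic}
Any three targets in $\bH^n$ have a tripod.
\end{letteredthm}

\noindent
Together with the planar part of Theorem~\ref{thm:cl}, these results settle the existence of tripods in all three geometries.
We do not estimate the number of tripods.

\subsection{Overview of the proof.}
In Section~\ref{sec:legs} we set up a manifold $\cM$ whose points are triples of broken geodesics from a common point to the targets.

Section~\ref{sec:degree} compares the degree of a homology class of $\cM$ with the length needed to represent it.
For arbitrarily large $K$, we find a non-zero class with two properties:
\begin{itemize}
\item it has a representative on which {\em each} leg has length at most $K$;
\item it has no representative on which the {\em total} length is at most $3K-A$.
\end{itemize}
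The constant $A$ is independent of $K$.
Comparisons between degree and length in loop spaces go back to Gromov \cite{gromov}.
Hingston and Rademacher obtained one with a bounded additive error for the free loop spaces of spheres \cite{hr}.

Section~\ref{sec:tripods} finishes the argument.
If there is no tripod, then the total length can be reduced at unit rate while each leg shrinks at a rate bounded independently of $K$.
Wherever our representative needs to be moved, all three legs have length at least $K-A$.
For large $K$, the total length therefore drops to $3K-A$ before any leg can collapse, and this is a contradiction.
The section ends with the proof of Theorem~\ref{thm:hyperbolic} and with two examples which limit the possible generalizations.

All homology groups have coefficients in $\bF_2$.

\section{The space of legs.}
\label{sec:legs}

This section reduces Theorem~\ref{thm:sphere} to smooth targets, recalls what we need about broken geodesics, and defines the manifold $\cM$.

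\subsection{Smooth targets.}
Every geodesic of $S^n$ has period $2\pi$, so the time $t$ in Definition~\ref{def:target} may be taken in $[0,2\pi]$.
This has two consequences.

\begin{lem}[Uniform imbalance]
\label{lem:imbalance}
Suppose that the targets $N_1,N_2,N_3$ in $S^n$ have no tripod.
Then there exists $0 < \epsilon \le 1$ such that
\[
|c_1'(0) + c_2'(0) + c_3'(0)| \ge \epsilon
\]
whenever $c_i$ is a normal of $N_i$ and $c_1(0) = c_2(0) = c_3(0)$.
\end{lem}

\begin{proof}
Let $\cN_i$ denote the set of initial vectors of normals of $N_i$.
It is obtained by applying the geodesic flow, for times in $\bR/2\pi\bZ$, to a compact set of unit vectors.
Hence it is compact.
So is the set of triples in $\cN_1 \times \cN_2 \times \cN_3$ with a common base point, and on this set the norm of the sum is continuous and positive.
\end{proof}

\begin{lem}[Smoothing]
\label{lem:smoothing}
It suffices to prove Theorem~\ref{thm:sphere} for $C^\infty$ targets.
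\end{lem}

\begin{proof}
A $C^1$ immersion of a closed manifold is a $C^1$ limit of smooth immersions.
A domain with $C^1$ boundary has the form $\{g \le 0\}$, where $0$ is a regular value of a $C^1$ function $g$, and $g$ is a $C^1$ limit of smooth functions.
Choose a tripod for each triple of approximating targets.
Along a subsequence, the vectors $c_i'(0)$, the times $t \in [0,2\pi]$, and the feet of the normals all converge.
The defining equations of a tripod hold in the limit.
\end{proof}

Until the end of Section~\ref{ss:sphere}, we fix smooth targets $N_1,N_2,N_3$ in $S^n$.
To do Morse theory without boundary, we enlarge each of them to a manifold $X_i \supset N_i$ with maps
\[
f_i \colon X_i \longrightarrow S^n, \qquad \phi_i \colon X_i \longrightarrow [0,\infty).
\]
If $N_i$ is of the first kind, then $X_i = N_i$, the map $f_i$ is the given immersion, and $\phi_i = 0$.
If $N_i$ is a domain, choose $\delta > 0$ so that it has an embedded exterior normal collar of width $2\delta$.
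Let $X_i$ be the open $\delta$-neighborhood of $N_i$, let $f_i$ be the inclusion, and put $\phi_i = h(\dist(\cdot,N_i))$.
Here $h \colon [0,\delta) \to [0,\infty)$ is smooth, vanishes on $[0,\delta/2]$, and tends to infinity at $\delta$.

In both cases, $f_i$ is smooth and not surjective, while $\phi_i$ is smooth, proper, and zero on $N_i$.
We set
\[
D = n + \dim X_1 + \dim X_2 + \dim X_3.
\]

\subsection{Broken geodesics.}
Fix $R > 0$ and an integer $m$ which is sufficiently large in terms of $R$.

\begin{defin}[Leg]
A {\em leg} is a sequence $q = (q_0,\dots,q_m)$ of points of $S^n$ whose energy
\[
E(q) = m \sum_{k=1}^m \dist(q_{k-1},q_k)^2
\]
is less than $R^2$.
We write $\ell(q) = \sqrt{E(q)}$.
\end{defin}

\noindent
Consecutive points of a leg are at distance less than $R/\sqrt{m} < \pi$.
Hence $E$ is smooth, and a leg determines a broken geodesic $[0,1] \to S^n$ which passes through $q_k$ at time $k/m$.
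Call the leg {\em straight} if this path is an unbroken geodesic of constant speed, possibly zero.
In that case $\ell(q)$ is its length.
In general we use $\ell$ in place of length, because it is smooth wherever it is positive.

For $r < R$, let $B_r(a,b)$ denote the compact set of legs from $a$ to $b$ with $\ell \le r$.
Let $P(a,b)$ denote the space of all paths from $a$ to $b$.

\begin{lem}[Morse theory of one leg]
\label{lem:milnor}
The following statements hold.
\begin{enumerate}
\item
Among legs with fixed endpoints, the critical points of $E$ are the straight legs.
At such a leg, the index and the nullity of $E$ sum to $(n-1)\lfloor \ell/\pi \rfloor$.
\item
At a straight leg which traces $c|_{[0,\ell]}$, where $c$ is a geodesic and $\ell > 0$, we have
\[
d\ell = \langle c'(\ell), dq_m \rangle - \langle c'(0), dq_0 \rangle.
\]
\item
If $b \ne \pm a$, $j \ge 1$, and $(j+1)\pi < R$, then the map $B_{(j+1)\pi}(a,b) \to P(a,b)$ is surjective on homology in degree $j(n-1)$.
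\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 16.2]{milnor}, the energy has the same critical points, indices, and nullities on the space of legs as on the space of piecewise smooth paths, and the corresponding sublevel sets are homotopy equivalent.
Along a great circle, the conjugate points occur at the positive multiples of $\pi$, each with multiplicity $n-1$.
The Morse index theorem now gives (1).
Statement (2) is the first variation formula.

For (3), there is exactly one geodesic path from $a$ to $b$ with length in $(k\pi,(k+1)\pi)$ for each $k \ge 0$, and there are no others.
It is non-degenerate of index $k(n-1)$.
Up to homotopy, $P(a,b)$ is therefore obtained from $B_{(j+1)\pi}(a,b)$ by attaching cells of dimension at least $(j+1)(n-1)$; see \cite[Section 17]{milnor}.
\end{proof}

\subsection{Three legs.}

\begin{defin}[Configuration spaces]
Let $\cM$ denote the space of tuples $(x_1,x_2,x_3,q^1,q^2,q^3)$ in which $x_i \in X_i$ and the $q^i$ are legs with
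\[
q^1_0 = q^2_0 = q^3_0 \quad \text{and} \quad q^i_m = f_i(x_i).
\]
The common initial point $p$ of the legs is the {\em center}.
Let $\cM_0 \subset \cM$ denote the subset on which $x_i \in N_i$ for all $i$.
\end{defin}

\noindent
The center, the points $x_i$, and the interior vertices of the legs exhibit $\cM$ as an open subset of
\[
S^n \times \prod_{i=1}^3 \big( X_i \times (S^n)^{m-1} \big).
\]
The subset $\cM_0$ is a submanifold with corners of the same dimension.
We write $E_i = E(q^i)$, $\ell_i = \ell(q^i)$, and
\[
L = \ell_1 + \ell_2 + \ell_3.
\]
The spaces $\cM$ and $\cM_0$ depend on $R$ and $m$.
The constants $D$ and $\epsilon$ do not.

\section{Degree and length.}
\label{sec:degree}

We first show that a cycle of large degree and small total length is null-homologous.
We then construct essential cycles which miss this bound by only a constant.

\subsection{Short cycles.}

\begin{prop}[Length bound]
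\label{prop:short}
Suppose that $0 \le b < R-4$ and
\[
d > D + (n-1)(b+4)/\pi.
\]
Then the inclusion $\cM_0 \cap \{L \le b\} \to \cM$ induces the zero map on $H_d$.
\end{prop}

\begin{proof}
Consider the smooth function
\[
G = \sum_{i=1}^3 \left( \sqrt{1+E_i} + \phi_i(x_i) \right)
\]
on $\cM$.
We have $L \le G$ everywhere and $G \le L+3$ on $\cM_0$.
Choose a regular value $a \in (b+3,b+4)$ of $G$ and put $W = \{G \le a\}$.
Then $W$ contains $\cM_0 \cap \{L \le b\}$.
It is compact, because $a < R$ and each $\phi_i$ is proper.
It suffices to show that $H_d(W) = 0$.

Consider a critical point of $G$ in $W$.
Let $V$ be the space of tangent vectors there which fix $p,x_1,x_2,x_3$.
It has codimension $D$, and it splits as $V_1 \oplus V_2 \oplus V_3$, where $V_i$ moves the interior vertices of $q^i$.
Since $dG$ vanishes on $V_i$, so does $dE_i$.
Thus each leg is straight.
The restriction to $V$ of the Hessian of $G$ is the direct sum of the forms
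\[
\frac{1}{2\sqrt{1+E_i}} \, \mathrm{Hess}(E_i)|_{V_i}.
\]
By Lemma~\ref{lem:milnor}(1), the Hessian of $G$ is positive definite on a subspace of codimension at most
\[
D + (n-1) \sum_{i=1}^3 \lfloor \ell_i/\pi \rfloor \le D + (n-1)a/\pi < d.
\]

The critical set of $G|_W$ is compact and lies in the interior of $W$.
Make $G|_W$ a Morse function by a $C^2$-small perturbation supported near this set.
Each new critical point is close to an old one, and positive definiteness on a subspace is an open condition.
Hence all the new critical points have index less than $d$.
It follows that $W$ has the homotopy type of a complex of dimension less than $d$.
\end{proof}

\subsection{Long cycles.}
Choose points $x_i^0 \in N_i$, and choose $p_0 \in S^n$ different from all of the points $\pm f_i(x_i^0)$.
For $j \ge 1$, put $K = (j+1)\pi$, assume that $K < R$, and let
\[
B_i = B_K(p_0,f_i(x_i^0)), \qquad Z = B_1 \times B_2 \times B_3.
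\]
We regard $Z$ as the compact subset of $\cM_0$ on which $p = p_0$, $x_i = x_i^0$, and $\ell_i \le K$.

\begin{prop}[Essential class]
\label{prop:long}
The inclusion $Z \to \cM$ induces a non-zero map on homology in degree $3j(n-1)$.
\end{prop}

\begin{proof}
Let $\Omega = P(p_0,p_0)$.
By the Bott--Samelson theorem \cite{bs}, concatenation makes $H_*(\Omega)$ a polynomial ring $\bF_2[u]$ on one generator of degree $n-1$.

Since $f_i$ misses a point, it is null-homotopic.
We may therefore choose paths $\sigma_i(x)$ from $f_i(x)$ to $p_0$ which depend continuously on $x \in X_i$.
For a point of $\cM$, let $\lambda_i$ denote the leg $q^i$ followed by $\sigma_i(x_i)$.
This is a path from the center to $p_0$.
Writing a bar for the reversal of a path, define
\[
\Psi \colon \cM \longrightarrow \Omega \times \Omega, \qquad \Psi = \big( \overline{\lambda}_3 \lambda_1, \, \overline{\lambda}_3 \lambda_2 \big).
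\]
On $Z$ the paths $\lambda_i$ are loops, and $\Psi|_Z = \psi \circ (\lambda_1 \times \lambda_2 \times \lambda_3)$, where
\[
\psi \colon \Omega \times \Omega \times \Omega \longrightarrow \Omega \times \Omega, \qquad \psi(\alpha_1,\alpha_2,\alpha_3) = (\overline{\alpha}_3\alpha_1, \overline{\alpha}_3\alpha_2).
\]
Concatenation with a fixed path is a homotopy equivalence.
By Lemma~\ref{lem:milnor}(3), there is thus a class $z_i \in H_{j(n-1)}(B_i)$ with $(\lambda_i)_* z_i = u^j$.

It remains to show that $\psi_*(u^j \otimes u^j \otimes u^j) \ne 0$.
Reversal is a homeomorphism of $\Omega$, so it fixes $u^j$, the only non-zero class of its degree.
The diagonal map $\Delta \colon \Omega \to \Omega \times \Omega$ satisfies
\[
\Delta_* u^j = \sum_{k=0}^j e_k \, u^k \otimes u^{j-k}
\]
for some $e_k \in \bF_2$.
Projecting to the first factor shows that $e_j = 1$.
Therefore
\[
\Psi_*(z_1 \otimes z_2 \otimes z_3) = \sum_{k=0}^j e_k \, u^{j+k} \otimes u^{2j-k}.
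\]
The terms of this sum have distinct bidegrees, and the last one is $u^{2j} \otimes u^j \ne 0$.
\end{proof}

\section{Tripods.}
\label{sec:tripods}

\subsection{The sphere.}
\label{ss:sphere}
Let $\cM_+ \subset \cM_0$ denote the subset on which $\ell_1,\ell_2,\ell_3$ are all positive.
These functions are smooth there.
Call a tangent vector to $\cM_+$ {\em admissible} if, for each $i$ with $x_i \in \partial N_i$, its $x_i$-component is either zero or points strictly into $N_i$.
The admissible vectors at a point form a convex cone.
A forward trajectory of a smooth admissible vector field does not leave through the boundary of $\cM_0$.

The next lemma is what controls collapse.
The essential point is that its bounds do not involve $R$ or $m$.

\begin{lem}[Slow collapse]
\label{lem:descent}
Suppose that $N_1,N_2,N_3$ have no tripod, and let $\epsilon$ be as in Lemma~\ref{lem:imbalance}.
Then there is a smooth admissible vector field $Y$ on $\cM_+$ such that
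\begin{equation}
\label{e:descent}
dL(Y) < -1 \quad \text{and} \quad d\ell_i(Y) > -3/\epsilon \quad \text{for } i = 1,2,3.
\end{equation}
\end{lem}

\begin{proof}
An admissible vector at a point extends to an admissible vector field nearby: extend each $x_i$-component separately, using zero for those which vanish.
The conditions \eqref{e:descent} are open and convex.
By a partition of unity, it therefore suffices to find a suitable vector at each point of $\cM_+$.

Suppose first that some admissible vector moves only $x_i$ and the interior vertices of $q^i$, for a single $i$, and that $d\ell_i$ is negative on it.
Rescale it so that $d\ell_i = -2$.
The other two legs do not move, so \eqref{e:descent} holds.

Suppose instead that there is no such vector.
Then each leg is straight, by Lemma~\ref{lem:milnor}(1).
Let $c_i$ be the geodesic for which $q^i$ traces $c_i|_{[0,\ell_i]}$.
By Lemma~\ref{lem:milnor}(2),
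\[
\langle c_i'(\ell_i), df_i(w) \rangle \ge 0
\]
for every tangent vector $w$ at $x_i$ if $x_i \notin \partial N_i$, and for every inward one if $x_i \in \partial N_i$.
For a target of the first kind, this says that $c_i'(\ell_i)$ is orthogonal to the image of $df_i$.
For a domain, it forces $x_i \in \partial N_i$, and it says that $c_i'(\ell_i)$ is the inward unit normal.
In both cases $c_i$ is a normal of $N_i$.

By Lemma~\ref{lem:imbalance}, the vector $s = c_1'(0) + c_2'(0) + c_3'(0)$ has norm at least $\epsilon$.
Move the center with velocity $2s/|s|^2$ and fix all of the other coordinates.
This vector is admissible, and Lemma~\ref{lem:milnor}(2) gives
\[
d\ell_i = -\frac{2\langle c_i'(0), s \rangle}{|s|^2} \ge -\frac{2}{\epsilon}, \qquad dL = -2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Lemma~\ref{lem:smoothing}, we may assume that the targets are smooth.
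Suppose that they have no tripod, and let $\epsilon$ be as in Lemma~\ref{lem:imbalance}.
We choose the remaining constants in the following order.
First put
\[
A = \pi D + 3\pi + 5.
\]
Next choose $j$ so large that $K = (j+1)\pi$ satisfies
\begin{equation}
\label{e:K}
K - A - 3A/\epsilon \ge 1.
\end{equation}
Finally put $R = 3K+1$, choose $m$, and form $Z \subset \cM_0 \subset \cM$.
Let $\Phi_t$ denote the forward flow of the vector field of Lemma~\ref{lem:descent}.

Consider a point $z \in Z$ with $L(z) \ge 3K-A$.
Since every $\ell_i(z)$ is at most $K$, every $\ell_i(z)$ is at least $K-A$.
By \eqref{e:descent} and \eqref{e:K}, for as long as $0 \le t \le A$ and $\Phi_t(z)$ is defined, it lies in
\[
\cM_0 \cap \{ L \le 3K \} \cap \{ \ell_1,\ell_2,\ell_3 \ge 1 \}.
\]
This is a compact subset of $\cM_+$, because $3K < R$.
Hence $\Phi_t(z)$ is defined for all $0 \le t \le A$.

Put $\tau(z) = L(z) - (3K-A)$, so that $\tau \le A$ on $Z$.
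For $0 \le t \le 1$ and $z \in Z$, define
\[
H_t(z) =
\begin{cases}
\Phi_{t\tau(z)}(z) & \text{if } \tau(z) \ge 0, \\
z & \text{if } \tau(z) \le 0.
\end{cases}
\]
The two formulas agree where $\tau = 0$, so this is a homotopy of the inclusion $Z \to \cM$.
By \eqref{e:descent}, the image of $H_1$ lies in $\cM_0 \cap \{L \le b\}$, where $b = 3K-A$.

We have $0 \le b < R-4$ and $b + 4 = 3j\pi - \pi D - 1$.
Since $n \ge 2$,
\[
D + (n-1)(b+4)/\pi = 3j(n-1) - (n-2)D - (n-1)/\pi < 3j(n-1).
\]
By Proposition~\ref{prop:short}, the inclusion $Z \to \cM$ induces the zero map on homology in degree $3j(n-1)$.
This contradicts Proposition~\ref{prop:long}.
\end{proof}

\subsection{Hyperbolic space.}
We adapt the extremal argument of \cite{chenlourie}, with three horospheres in place of the sides of a circumscribed triangle.

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Realize $\bH^n$ as one sheet of the hyperboloid $\langle x,x \rangle = -1$ in $\bR^{n,1}$.
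Write $f_i \colon N_i \to \bH^n$ for the immersion or the inclusion.
Let $\cF$ be the space of tuples $(p,v_1,v_2,v_3)$ in which the $v_i$ are unit tangent vectors at $p$ with sum zero.
Each tuple determines three Busemann functions
\[
b_i(y) = \log \big( -\langle y, p+v_i \rangle \big),
\]
and their gradients have unit length.
Consider the function $\beta = \sum b_i(f_i(x_i))$ on $\cF \times N_1 \times N_2 \times N_3$.

We claim that $\beta$ attains its minimum.
Fix $o \in \bH^n$ and write $o = (\cosh r) p + (\sinh r) w$, with $r \ge 0$ and $w$ a unit tangent vector at $p$.
Then
\[
e^{b_i(o)} = \cosh r - \langle w,v_i \rangle \sinh r.
\]
Any two of the $v_i$ sum to a unit vector, so at most one of the numbers $\langle w,v_i \rangle$ exceeds $1/2$.
Hence two of the quantities $e^{b_i(o)}$ are at least $e^r/4$, and the third is at least $e^{-r}$.
Thus $\sum b_i(o) \ge r - \log 16$.
The $b_i$ are $1$-Lipschitz and the targets are compact, so $\beta \to \infty$ as $p \to \infty$.
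This proves the claim.

At a minimum, put $y_i = f_i(x_i)$ and $\nu_i = \nabla b_i(y_i)$.
Since $x_i$ minimizes $b_i \circ f_i$, the geodesic $c_i$ with initial vector $\nu_i$ is a normal of $N_i$.
Moving $(p,v_1,v_2,v_3)$ by isometries shows that $\sum \langle \nu_i, Ty_i \rangle = 0$ for all $T \in \mathfrak{so}(n,1)$.
Equivalently, the bivectors $\omega_i = y_i \wedge \nu_i$ satisfy
\[
\omega_1 + \omega_2 + \omega_3 = 0.
\]
For the induced form on $\Lambda^2\bR^{n,1}$ we have $\langle \omega_i,\omega_i \rangle = -1$, and hence $\langle \omega_1,\omega_2 \rangle = 1/2$.
So the $\omega_i$ span a plane on which this form is negative definite.

Let $P_i$ be the span of $y_i$ and $\nu_i$.
From $\omega_3 \wedge \omega_3 = 0$ we get $\omega_1 \wedge \omega_2 = 0$, so $P_1 \cap P_2$ is a line $\bR y$.
The span of the $\omega_i$ is $y \wedge (P_1+P_2)$, and therefore $y \in P_3$ as well.
The space $y^\perp \cap (P_1+P_2)$ has dimension at least two, so it contains a vector $a$ with $\langle a,a \rangle > 0$.
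Then $y \wedge a \ne 0$, and
\[
\langle y,y \rangle \langle a,a \rangle = \langle y \wedge a, y \wedge a \rangle < 0.
\]
Hence $y$ may be scaled to lie in $\bH^n$.
All three geodesics pass through $y$, and we translate their parameters so that $c_i(0) = y$.
The bivector $c_i \wedge c_i'$ is constant and equal to $\omega_i$, so $y \wedge \sum c_i'(0) = 0$.
As each $c_i'(0)$ is orthogonal to $y$, their sum is zero.
\end{proof}

\subsection{Two examples.}
First, Theorem~\ref{thm:sphere} does not extend to all closed Riemannian manifolds.
The normals of a closed geodesic on a flat two-dimensional torus are all parallel, so it has no tripod.

Second, the angles in Theorem~\ref{thm:sphere} cannot be prescribed freely.
Let $N_i \subset S^2$ be a small circle centered at the $i$th standard basis vector $e_i$ of $\bR^3$.
Its normals are the great circles through $e_i$.
Suppose that three concurrent normals satisfy $\sum w_i c_i'(0) = 0$ with positive weights $w_i$.
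The vectors $a_i = w_i \, c_i(0) \times c_i'(0)$ sum to zero, and $a_i \perp e_i$.
They therefore have the form
\[
a_1 = (0,z,-y), \qquad a_2 = (-z,0,x), \qquad a_3 = (y,-x,0).
\]
Their pairwise inner products are $-x^2$, $-y^2$, and $-z^2$.
So no two of the vectors $c_i'(0)$ make an acute angle.
For instance, these circles have no concurrent normals at angles $80^\circ$, $140^\circ$, $140^\circ$.

\begin{thebibliography}{9}

\bibitem{bs}
Raoul Bott and Hans Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{chenlourie}
Eric Chen and Nicholas Lourie, \emph{Tripod configurations of curves}, J. Geom. Phys. \textbf{89} (2015), 1--16.

\bibitem{ep}
Michael Entov and Leonid Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009), 773--826.

\bibitem{gromov}
Mikhael Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

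\bibitem{hr}
Nancy Hingston and Hans-Bert Rademacher, \emph{Resonance for loop homology of spheres}, J. Differential Geom. \textbf{93} (2013), 133--174.

\bibitem{kaowang}
Lien-Yung Kao and Ai-Nung Wang, \emph{The tripod configurations of curves}, J. Geom. Phys. \textbf{63} (2013).

\bibitem{milnor}
John Milnor, \emph{Morse theory}, Annals of Mathematics Studies, vol.~51, Princeton University Press, 1963.

\bibitem{smith}
Jack Smith, \emph{Discrete and continuous symmetries in monotone Floer theory}, Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem{tabachnikov}
Serge Tabachnikov, \emph{The four-vertex theorem revisited---two variations on the old theme}, Amer. Math. Monthly \textbf{102} (1995), 912--916.

\end{thebibliography}

\end{document}
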